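\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Compact complex log surfaces]{Minimal model theory for compact complex log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\NE}{\overline{NE}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that a nef log canonical divisor on a compact complex log surface is semi-ample, the Inoue--Bombieri surfaces being the only exceptions. The surface need not be in Fujiki's class $\mathcal C$, $\Q$-factorial, or log canonical. This leads to a minimal model theory for all compact normal complex surfaces with boundary.
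\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{pair} $(X,\Delta)$ we mean an irreducible compact normal complex surface $X$ together with a \emph{boundary} $\Delta$, that is, an $\R$-divisor with coefficients in $[0,1]$. It is a \emph{log surface} if $K_X+\Delta$ is $\R$-Cartier. Intersection numbers are Mumford's. Nefness and pseudo-effectivity are measured in the Bott--Chern cohomology of a resolution. We say that $X$ is \emph{of class VII} if its resolutions have $b_1=1$ and Kodaira dimension $-\infty$.

Fujino \cite[Theorems 1.1 and 1.5]{F2} proved that a log surface has a good minimal model or a Mori fiber space under three hypotheses: $X$ is in Fujiki's class $\mathcal C$, the boundary is rational, and $X$ is $\Q$-factorial or $(X,\Delta)$ is log canonical. Our main theorem describes what happens when all three are dropped.

\begin{thm}[Minimal model theory for pairs]\label{main}
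Let $(X,\Delta)$ be a pair. There is a finite sequence of bimeromorphic morphisms of pairs
$$
(X,\Delta)=(X_0,\Delta_0)\overset{\varphi_0}{\longrightarrow}(X_1,\Delta_1)\overset{\varphi_1}{\longrightarrow}\cdots\overset{\varphi_{k-1}}{\longrightarrow}(X_k,\Delta_k)=(X^*,\Delta^*)
$$
with $\Delta_{i+1}=\varphi_{i*}\Delta_i$, $\Exc(\varphi_i)=C_i\simeq\mathbb P^1$ and $(K_{X_i}+\Delta_i)\cdot C_i<0$, for which exactly one of the following holds.
\begin{itemize}
\item[(i)] \emph{(Minimal model).} $K_{X^*}+\Delta^*$ is nef.
\item[(ii)] \emph{(Mori fiber space).} Every $X_i$ is projective. There is a morphism $g\colon X^*\to\Gamma$ with connected fibers onto a point or a smooth curve such that $\rho(X^*/\Gamma)=1$ and $-(K_{X^*}+\Delta^*)$ is numerically equivalent to a $g$-ample $\R$-Cartier divisor.
\item[(iii)] \emph{(Class VII model).} $X$ is of class VII, and $K_{X^*}+\Delta^*$ is non-negative on every curve but is not pseudo-effective.
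\end{itemize}
Case \emph{(i)} occurs if and only if $K_X+\Delta$ is pseudo-effective. In that case, $K_{X^*}+\Delta^*$ is semi-ample if and only if it is $\R$-Cartier and $X^*$ is not an Inoue--Bombieri surface.

Moreover, $K_{X^*}+\Delta^*$ is $\R$-Cartier under either of the following conditions.
\begin{itemize}
\item[(A)] $(X,\Delta)$ is a log surface which is $\Q$-factorial, or log canonical, or more generally admissible in the sense of Definition \ref{admissible}.
\item[(B)] The algebraic dimension $a(X)$ is one, or $a(X)=0$ and $X$ is not of class VII.
\end{itemize}
\end{thm}

The \emph{Inoue--Bombieri surfaces} are the smooth quotients of $\mathbb H\times\mathbb C$ constructed in \cite{Ino}. They are of class VII and contain no curves. The heart of Theorem \ref{main} is the next statement, in which nothing is assumed about the singularities or the bimeromorphic type of the log surface.

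\begin{thm}[Abundance theorem, see Theorem \ref{abundance}]\label{main-ab}
Let $(X,\Delta)$ be a log surface such that $K_X+\Delta$ is nef. Then $K_X+\Delta$ is semi-ample if and only if $X$ is not an Inoue--Bombieri surface.
\end{thm}

Outside class VII, nefness just means that $(K_X+\Delta)\cdot C\geq0$ for every curve $C$ (Lemma \ref{curves}). So Theorem \ref{main-ab} contains \cite[Theorem 1.2]{F2}. For the singularities treated in \cite{F2}, our results take the following form.

\begin{cor}[$\Q$-factorial and log canonical surfaces]\label{main-cor}
In Theorem \ref{main}, let $(X,\Delta)$ be a $\Q$-factorial $($resp.\ log canonical$)$ log surface. Then so is every $(X_i,\Delta_i)$, and every $\varphi_i$ is projective. Each of the properties of being projective, being $\Q$-factorial, and having only rational singularities holds for all $X_i$ or for none. The final model is
\begin{itemize}
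\item a good minimal model, that is, $K_{X^*}+\Delta^*$ is semi-ample, or
\item a Mori fiber space with $-(K_{X^*}+\Delta^*)$ being $g$-ample, or
\item an Inoue--Bombieri surface, or
\item a class VII model as in \emph{(iii)}.
\end{itemize}
If $X$ is not of class VII, only the first two cases occur.
\end{cor}

Every minimal smooth surface of class VII falls under one of the last two cases (Example \ref{ex1}). Thus Fujino's dichotomy holds throughout a bimeromorphic class precisely when that class is not of class VII.

One would like to remove the $\R$-Cartier condition on $K_{X^*}+\Delta^*$ from Theorem \ref{main}, at least when $(X,\Delta)$ is a log surface. This is impossible in both cases not covered by (B). Projective counterexamples are due to Sakai \cite{S3}; see also \cite{Mo2}. For class VII we have the following.

\begin{ex}[see Example \ref{ex2}]
There is a log surface $(X,\Delta)$, bimeromorphic to a Hopf surface, such that $K_X+\Delta$ is $\Q$-Cartier and pseudo-effective but $\kappa(X,K_X+\Delta)=-\infty$. The only singularity of $X$ is simple elliptic.
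\end{ex}

Let us compare with earlier work. Abundance for algebraic log surfaces was proved by Fujita \cite{Fjt} in the smooth case and by Fujino \cite{F1,F3} in the $\Q$-factorial and generalized MR log canonical cases. Sakai \cite{S1,S2,S3} developed the numerical minimal model program for normal Moishezon surfaces, which we follow in Section \ref{sec-mmp}. He also essentially proved abundance for $\Q$-Gorenstein Moishezon surfaces without boundary. Moriyama \cite{Mo1} treated projective morphisms of analytic spaces.

The closest result is the recent theorem of Enokizono and Moriyama \cite{EM}. It gives abundance for all log surfaces that are algebraic varieties, in any characteristic and in the relative setting. Theorem \ref{main-ab} extends its absolute case over $\mathbb C$ to all compact complex surfaces. Our proof does not use \cite{EM}, and it does not use the global spherical shell conjecture, a proof of which was announced in \cite{Ope}.

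The main difficulty is that the boundary on the minimal resolution may have coefficients larger than one. We show that a multiple of the log canonical divisor is trivial on the whole non-reduced integral part of that boundary. A Riemann--Roch estimate then handles ruled surfaces and surfaces of class VII at the same time. In class VII, a covering argument shows that the estimate applies unless the smooth minimal model has $b_2=0$.

The paper is arranged as follows. Section \ref{sec-pre} fixes notation and lists the results we quote. Section \ref{sec-log} contains the lemmas on restriction and descent of line bundles. Sections \ref{sec-proj} and \ref{sec-mmp} set up the minimal model program. Section \ref{sec-rr} proves the Riemann--Roch estimate, Section \ref{sec-vii} applies it in class VII, and Section \ref{sec-ab} proves abundance. Section \ref{sec-adm} deals with condition (A), and Section \ref{sec-proof} completes the proofs of the main results. The examples are in Section \ref{sec-ex}.

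\section{Preliminaries}\label{sec-pre}

Surfaces are irreducible, and are compact unless we say otherwise. A \emph{curve} is compact, reduced and irreducible. Since $\omega_X$ may have no meromorphic section, we work with sheaves rather than divisors.

\begin{defn}[Divisor classes]
For a normal surface $X$, let $\Rf(X)$ be the group of isomorphism classes of reflexive sheaves of rank one, written additively. It contains $\Pic(X)$, the class $K_X$ of $\omega_X$, and the classes of Weil divisors. Equality in $\Rf(X)_\Q=\Rf(X)\otimes\Q$ and in $\Rf(X)_\R=\Rf(X)\otimes\R$ is also written $\sim_\Q$ and $\sim_\R$.

A class in $\Rf(X)_\R$ is \emph{$\R$-Cartier} if it lies in $\Pic(X)_\R$. It is \emph{semi-ample} if it is a non-negative real combination of globally generated line bundles. For classes in $\Rf(X)_\Q$, linear algebra shows that these are the usual notions of $\Q$-Cartier and semi-ample. We call $X$ \emph{$\Q$-factorial} if all Weil divisors on $X$ are $\Q$-Cartier.
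\end{defn}

The local class group of a rational surface singularity is finite. So every element of $\Rf(X)$ is $\Q$-Cartier at such a point.

\begin{defn}[Mumford's pull-back, see \cite{S1}]
Let $f\colon Y\to X$ be a resolution. The exceptional curves have negative definite intersection matrix, and they generate the kernel of the surjection $\Pic(Y)\to\Rf(X)$, $N\mapsto(f_*N)^{**}$. Hence $L\in\Rf(X)_\R$ has a unique lift $f^*L\in\Pic(Y)_\R$ orthogonal to them. We put $L\cdot L'=f^*L\cdot f^*L'$. Divisors are pulled back in the same way, and effective divisors remain effective. For a bimeromorphic morphism $\varphi\colon X\to Z$ of normal surfaces we put $\varphi^*=f_*(\varphi\circ f)^*$.
\end{defn}

Curves on a normal surface with negative definite intersection matrix can be contracted to normal points (Grauert and Sakai, \cite[Theorem (1.2)]{S1}). A line bundle on a normal Moishezon surface is ample if its square and its degrees on all curves are positive (the Nakai--Moishezon criterion, \cite[Theorem 3.11]{Kol}).

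\begin{nota}\label{notation}
Whenever a pair $(X,\Delta)$ is given, $f\colon Y\to X$ is its minimal resolution, and
$$
M=K_Y+\Delta_Y=f^*(K_X+\Delta),\qquad f_*\Delta_Y=\Delta .
$$
Since $K_Y$ is non-negative on the exceptional curves, $\Delta_Y$ is effective. Only exceptional curves can have coefficient larger than one in $\Delta_Y$.
\end{nota}

\begin{lem}\label{sa}
If $L\in\Rf(X)_\R$ and $f^*L$ is semi-ample, then $L$ is semi-ample. In particular, it is $\R$-Cartier.
\end{lem}

\begin{proof}
Write $f^*L=\sum r_jN_j$ with $r_j>0$ and $N_j$ globally generated. Each $N_j$ has degree zero on the exceptional curves. So the morphism defined by $N_j$ factors through $X$, and $N_j=f^*L_j$ with $L_j$ globally generated. Then $L=\sum r_jL_j$.
\end{proof}

\begin{defn}[Positivity, see \cite{Dem}]
Let $Y$ be a smooth surface with a Hermitian form $\omega$, and let $N\in\Pic(Y)_\R$. We call $N$ \emph{pseudo-effective} if its first Chern class in $H^{1,1}_{BC}(Y,\R)$ contains a closed positive current. We call $N$ \emph{nef} if this class contains a smooth form $\alpha_\varepsilon\geq-\varepsilon\omega$ for every $\varepsilon>0$. A class on a normal surface is pseudo-effective or nef if its pull-back to a resolution is so.
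\end{defn}

Closed positive $(1,1)$-currents can be pulled back and pushed forward under blow-ups. Together with (1) below, this shows that the choice of resolution does not matter.

\begin{lem}\label{positivity}
Let $Y$ be a smooth surface and let $N\in\Pic(Y)_\R$.
\begin{itemize}
\item[(1)] $N$ is nef if and only if it is pseudo-effective and $N\cdot C\geq0$ for every curve $C$.
\item[(2)] If $N$ is nef, then $N^2\geq0$.
\item[(3)] If $N$ is pseudo-effective and $-N\sim_\R D\geq0$, then $D=0$.
\item[(4)] Let $E_1,\dots,E_n$ be curves with negative definite intersection matrix such that $N\cdot E_i=0$ for all $i$. If $N+\sum e_iE_i$ is pseudo-effective for some $e_i\geq0$, then so is $N$.
\end{itemize}
\end{lem}

\begin{proof}
By Gauduchon's theorem we may assume that $dd^c\omega=0$. If $N$ is nef, then $c=\int\alpha_\varepsilon\wedge\omega$ does not depend on $\varepsilon$. So the forms $\alpha_\varepsilon+\varepsilon\omega\geq0$ have bounded mass, and a weak limit is a closed positive current in the class of $N$. Clearly $N\cdot C\geq0$. Also
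$$
0\leq\int(\alpha_\varepsilon+\varepsilon\omega)^2=N^2+2\varepsilon c+\varepsilon^2\int\omega^2,
$$
which gives (2).

The converse in (1) follows from P\u aun's theorem \cite[Th\'eor\`eme 2]{Pau}: on a compact complex manifold, the class of a closed positive $(1,1)$-current is nef if it is nef on each irreducible component of the Lelong upper level sets. Here those components are points and curves.

In (3), let $T$ be a closed positive current in the class of $N$. Then $T+[D]=dd^cu$ with $u$ plurisubharmonic, hence constant. So $D=0$.

In (4), take a closed positive current in the class of $N+\sum e_iE_i$. By Siu's decomposition it equals $T'+\sum t_i[E_i]$, where $T'\geq0$ has generic Lelong number zero along each $E_i$. By Demailly's regularization \cite{Dem}, the class of $T'$ contains currents $\geq-\varepsilon\omega$ with analytic singularities which are smooth at the general point of each $E_j$. Restricting them to $E_j$ gives $\sum_i(e_i-t_i)E_i\cdot E_j\geq0$ for all $j$. By the negativity lemma, $t_i\geq e_i$. So $T'+\sum(t_i-e_i)[E_i]$ is a positive current in the class of $N$.
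\end{proof}

We need these parts of the classification of surfaces.

\begin{thm}\label{class}
Let $Y$ be a smooth surface.
\begin{itemize}
\item[(1)] If $a(Y)=2$, then $Y$ is projective. Otherwise the intersection form on $\Pic(Y)_\R$ is negative semi-definite, so that a class of non-negative square is orthogonal to all of $\Pic(Y)_\R$.
\item[(2)] If $a(Y)=1$, then $Y$ has an elliptic fibration whose fibers contain all the curves on $Y$.
\item[(3)] If $a(Y)=0$, then $Y$ has finitely many curves, and $Y$ is either K\"ahler with $\kappa(Y)=0$ or of class VII.
\item[(4)] If $\kappa(Y)=-\infty$, then $Y$ is of class VII, or $Y$ is projective and birationally ruled.
\item[(5)] If $Y$ is of class VII, then $h^1(\cO_Y)=1$, $\chi(\cO_Y)=0$, $K_Y^2=-b_2(Y)$, and $H^2(Y,\R)$ is negative definite.
\item[(6)] If $Y$ is of class VII with $a(Y)=0$ and $b_2(Y)=0$, then $Y$ is an Inoue--Bombieri surface or a Hopf surface. In the latter case, some finite \'etale cover $Y'$ of $Y$ has an effective anticanonical divisor which contains every curve on $Y'$.
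\end{itemize}
\end{thm}

For (1)--(5), see \cite[Chapters IV and VI]{BHPV}. The first assertion of (6) is due to Kodaira, Inoue, Bogomolov, Li--Yau--Zheng and Teleman; see \cite{Kod,Ino,LYZ,Tel}. The second is in \cite{Kod}. There $Y'$ is a primary Hopf surface, and the divisor is the polar divisor of $dx\wedge dy/xy$ or of $dx\wedge dy/y^{n+1}$, according as the contraction defining $Y'$ is diagonal or not.

\begin{thm}[{\cite[Theorem 1.2, Lemma 7.3 and Theorem 11.3]{F2}}]\label{quoted}\leavevmode
\begin{itemize}
\item[(1)] Let $(X,\Delta)$ be a $\Q$-factorial log surface in Fujiki's class $\mathcal C$ with $\Delta$ rational. If $K_X+\Delta$ is non-negative on every curve, then it is semi-ample.
\item[(2)] A line bundle of Iitaka dimension one on a normal surface is semi-ample if it is non-negative on every curve.
\item[(3)] Let $g\colon Y\to Z$ be a proper bimeromorphic morphism from a smooth surface onto a normal one, neither being necessarily compact. Let $\Theta$ be an effective $\Q$-divisor on $Y$ with $\lfloor\Theta\rfloor=0$, and let $N$ be a line bundle with $(N-K_Y-\Theta)\cdot E\geq0$ for all exceptional curves $E$. Then $R^1g_*N=0$.
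\end{itemize}
\end{thm}

Two elementary consequences of the standard theory will be useful.

\begin{lem}\label{curves}
Let $(X,\Delta)$ be a pair which is not of class VII. If $K_X+\Delta$ is non-negative on every curve, then it is nef.
\end{lem}

\begin{proof}
If $Y$ is projective, this is Kleiman's theorem. Otherwise $\kappa(Y)\geq0$ by Theorem \ref{class} (4). Then $M$ is pseudo-effective, and Lemma \ref{positivity} (1) applies.
\end{proof}

\begin{lem}\label{rays}
Let $B$ be an effective $\R$-divisor on a smooth projective surface $Y$. Every $(K_Y+B)$-negative extremal ray $R$ of $\NE(Y)$ is spanned by a component of $B$ or by a curve $C$ with $-3\leq K_Y\cdot C<0$.
\end{lem}

\begin{proof}
If $K_Y\cdot R<0$, use Mori's cone theorem. Otherwise $C\cdot R<0$ for some component $C$ of $B$. Since $\NE(Y)=\R_{\geq0}[C]+\NE(Y)_{C\geq0}$, the class $[C]$ spans $R$.
\end{proof}

\section{Log surfaces}\label{sec-log}

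The goal of this section is to control a multiple of $M$ along $\lfloor\Delta_Y\rfloor$ and to descend it along contractions. We begin with the reduction to rational boundaries. It is Shokurov's polytope argument, which is also used in \cite{EM}.

\begin{lem}\label{rational}
Let $(X,\Delta)$ be a pair. Then $\Delta$ is a convex combination of rational boundaries $\Delta^1,\dots,\Delta^n$ such that the classes $M^j=f^*(K_X+\Delta^j)$ satisfy the following.
\begin{itemize}
\item[(1)] If $K_X+\Delta$ is $\R$-Cartier, then $K_X+\Delta^j$ is $\Q$-Cartier.
\item[(2)] If $N\in\Pic(Y)$ and $M\cdot N=0$, then $M^j\cdot N=0$.
\item[(3)] If $Y$ is projective and $M$ is nef, then $M^j$ is nef.
\end{itemize}
\end{lem}

\begin{proof}
In the space of $\R$-divisors supported on $\Supp\Delta$, let $A$ be the smallest rational affine subspace containing $\Delta$. Elements of $A$ close to $\Delta$ are boundaries, since a coefficient equal to one in $\Delta$ is constant on $A$. Write $\Delta$ as a convex combination of rational points $\Delta^j\in A$ close to $\Delta$. The conditions in (1) and (2) define rational affine subspaces, so they pass from $\Delta$ to all of $A$.

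For (3), write $M^j=K_Y+\Delta^j_Y$. Let $\Sigma$ be the finite set of curves in $\Exc(f)\cup f^{-1}(\Supp\Delta)$. By Lemma \ref{rays} and (2), it suffices to test $M^j$ on curves $C$ with $M\cdot C>0$ such that $C\in\Sigma$ or $-3\leq K_Y\cdot C<0$. For $C\in\Sigma$ we use continuity.

For the other curves, $M\cdot C$ is the sum of an integer in $[-3,-1]$ and a non-negative integral combination of the coefficients of $\Delta_Y$. The positive numbers of this form have a lower bound $\eta>0$. Choose $0<\delta<1$ with $(1-\delta)\eta>3\delta$. If $\Delta^j$ is close enough to $\Delta$, then $\Delta_Y^j\geq(1-\delta)\Delta_Y$, and so
$$
M^j\cdot C\geq(1-\delta)M\cdot C+\delta K_Y\cdot C>0.
$$
This proves (3).
\end{proof}

\begin{lem}[Descent]\label{descent}
Let $g\colon Y\to Z$ be as in Theorem \ref{quoted} \emph{(3)}, with finitely many exceptional curves. Let $B$ be an effective $\Q$-divisor with $(K_Y+B)\cdot E\leq0$ for all exceptional curves $E$. Let $W$ be the exceptional part of $\lfloor B\rfloor$, taken with its multiplicities.
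\begin{itemize}
\item[(1)] We have $R^1g_*\cO_Y(-W)=0$. Hence $Z$ has only rational singularities if and only if $H^1(W,\cO_W)=0$.
\item[(2)] Let $N$ be a line bundle of degree zero on every exceptional curve such that $N|_W\simeq\cO_W$. Then $N$ is the pull-back of a line bundle on $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N$ be as in (2). The class
$$
N-W-(K_Y+\{B\})=N-(K_Y+B)+(\lfloor B\rfloor-W)
$$
is non-negative on the exceptional curves. So $R^1g_*(N(-W))=0$ by Theorem \ref{quoted} (3). For $N=\cO_Y$ we get $R^1g_*\cO_Y\simeq R^1g_*\cO_W$, since $R^2g_*$ vanishes on coherent sheaves. This is (1).

For (2), we show that $N$ is trivial near each one-dimensional fiber $F=g^{-1}(P)$. If $F\cap W=\emptyset$, then $(R^1g_*\cO_Y)_P=0$. The exponential sequence then embeds $(R^1g_*\cO_Y^*)_P$ in $H^2(F,\mathbb Z)$, where the class of $N$ is zero.

If $F\cap W\neq\emptyset$, the vanishing lets us extend a trivialization of $N|_W$ to a section $s$ of $N$ near $F$. On each component of $F$, the section $s$ is identically zero or nowhere zero, because the degree is zero. As $F$ is connected, $s$ is nowhere zero on $F$.
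\end{proof}

The next lemma is where the bound on the coefficients of $\Delta$ and the Cartier condition are used. Adjunction arguments play a similar role in \cite[Section 4]{F1} and in the big case of \cite{EM}.

\begin{lem}[Restriction]\label{restriction}
Let $(X,\Delta)$ be a pair. Let $m>0$ be an integer such that $m\Delta$ is integral and $\cL=\cO_X(m(K_X+\Delta))$ is invertible. Let $W$ be an integral divisor with $0\leq W\leq\Delta_Y$ such that $M\cdot C=0$ for every component $C$ of $W$. Then $f^*\cL|_W\simeq\cO_W$.
\end{lem}

\begin{proof}
The divisor $T=f_*W$ is reduced and $T\leq\Delta$.
\setcounter{step}{0}
\begin{step}
We claim that it is enough to trivialize $\cL|_T$. The morphism $W\to X$ factors through the subspace $V$ defined by the ideal $f_*\cO_Y(-W)$. The kernel of $\cL|_V\to\cL|_T$ has finite support. So a trivialization of $\cL|_T$ lifts to a section of $\cL|_V$, and we may choose the lift to be a generator at the isolated points of $V$. This trivializes $\cL|_V$, and hence $f^*\cL|_W$.

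From now on we replace $T$ by one of its connected components. It is a reduced projective curve, possibly reducible.
\end{step}
\begin{step}
Let $T'$ be the union of those components of $T$ on which some global section of the dualizing sheaf $\omega_T$ is not identically zero. The sheaf $\omega_{T'}$ is the subsheaf of sections of $\omega_T$ supported on $T'$. Thus $H^0(\omega_{T'})=H^0(\omega_T)$, and a general $s\in H^0(\omega_{T'})$ is non-zero on every component of $T'$. We show that $\cL|_{T'}$ is trivial.

Since $X$ is Cohen--Macaulay, applying $\mathcal Hom(-,\omega_X)$ to the ideal sequence of $T'$ gives a surjection $\cO_X(K_X+T')\to\omega_{T'}$. If $\tilde s$ is a local lift of $s$, then $\tilde s^m$ is a local section of $\cO_X(m(K_X+T'))\subset\cL$. At a general point of each component of $T'$, its restriction to $T'$ is $s^m$. As $T'$ is reduced, these restrictions glue to a section of $\cL|_{T'}$ which is non-zero on every component. All the degrees are zero, so this section vanishes nowhere.
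\end{step}
\begin{step}
By duality and the previous step,
$$
h^1(\cL|_T)=h^0(\omega_T\otimes\cL^{-1})\geq h^0(\omega_{T'}\otimes\cL^{-1})=h^0(\omega_{T'})=h^1(\cO_T).
$$
This also holds when $T'$ is empty. Since $\chi(\cL|_T)=\chi(\cO_T)$, we get $h^0(\cL|_T)\geq1$. A non-zero section vanishes nowhere, because $T$ is connected and all the degrees are zero.\qedhere
\end{step}
\end{proof}

\begin{thm}[Crepant contractions]\label{crepant}
Let $(X,\Delta)$ be a log surface and let $\varphi\colon X\to Z$ be a bimeromorphic morphism onto a normal surface. If $(K_X+\Delta)\cdot C=0$ for every $\varphi$-exceptional curve $C$, then $K_Z+\varphi_*\Delta$ is $\R$-Cartier.
\end{thm}

\begin{proof}
By Lemma \ref{rational} we may assume that $\Delta$ is rational. Put $g=\varphi\circ f$, and let $W$ be the $g$-exceptional part of $\lfloor\Delta_Y\rfloor$. With $\cL$ as in Lemma \ref{restriction}, the bundle $f^*\cL$ is trivial on $W$. By Lemma \ref{descent} (2) with $B=\Delta_Y$, we have $f^*\cL\simeq g^*\cL_Z$ for a line bundle $\cL_Z$. Pushing forward gives $\cO_Z(m(K_Z+\varphi_*\Delta))\simeq\cL_Z$.
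\end{proof}

\section{A projectivity criterion}\label{sec-proj}

The following is a form of the criterion of Brenton \cite{Bre} and Schr\"oer \cite{Sch}. Its relevance to log canonical surfaces is pointed out in \cite{FMS}. We give the proof because we also need the first assertion.

\begin{lem}\label{projective}
Let $(X,\Delta)$ be a pair with $a(X)=2$ such that $K_X+\Delta$ is not pseudo-effective. Then every class in $\Rf(X)_\Q$ is numerically equivalent to a $\Q$-Cartier class, and $X$ is projective.
\end{lem}

\begin{proof}
By hypothesis $H^0(X,\omega_X)=0$, so $H^2(X,\cO_X)=0$ by duality. By the Leray spectral sequence, $H^1(Y,\cO_Y)\to H^0(X,R^1f_*\cO_Y)$ is surjective. Let $N\in\Pic(Y)$ have degree zero on the exceptional curves. Its image in $H^0(X,R^1f_*\cO_Y^*)$ is the exponential of an element of $H^0(X,R^1f_*\cO_Y)$. Hence a twist of $N$ by an element of $\Pic^0(Y)$ is trivial near every fiber of $f$ and comes from $X$. This proves the first assertion.

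Let $H$ be an effective ample divisor on $Y$. Since $f^*f_*H-H$ is effective and exceptional, $f_*H$ has positive square and positive degree on every curve. A $\Q$-Cartier class numerically equivalent to it is ample by the Nakai--Moishezon criterion.
\end{proof}

\section{Minimal model program for pairs}\label{sec-mmp}

Here we run the program with Mumford's intersection numbers, as Sakai \cite{S1,S2} does. No class is assumed to be $\R$-Cartier.

\begin{thm}[Contraction theorem]\label{contraction}
Let $(X,\Delta)$ be a pair and let $C$ be a curve with $C^2<0$ and $(K_X+\Delta)\cdot C<0$. Let $\varphi\colon X\to Z$ be the contraction of $C$, and put $\Delta_Z=\varphi_*\Delta$.
\begin{itemize}
\item[(1)] We have $R^1\varphi_*\cO_X=0$ and $C\simeq\mathbb P^1$. The singularities of $X$ are all rational if and only if those of $Z$ are.
\item[(2)] A line bundle defined near $C$ and of degree zero on $C$ is trivial near $C$.
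\item[(3)] We have $K_X+\Delta=\varphi^*(K_Z+\Delta_Z)+aC$ with $a>0$. The class $K_X+\Delta$ is pseudo-effective if and only if $K_Z+\Delta_Z$ is.
\end{itemize}
\end{thm}

\begin{proof}
In (3), $a=(K_X+\Delta)\cdot C/C^2$, and the second assertion follows from Lemma \ref{positivity} (4).

For (1) and (2), we may perturb $\Delta$ so that it is rational with $\lfloor\Delta\rfloor=0$. Then $W=\lfloor\Delta_Y\rfloor$ is $f$-exceptional, and Lemma \ref{descent} applies to $g=\varphi\circ f$ and $B=\Delta_Y$. Line bundles pulled back from a neighborhood of $C$ are trivial on the part of $W$ over $C$. This gives (2).

Put $J=f_*\cO_Y(-W)$. Then $R^1\varphi_*J\subset R^1g_*\cO_Y(-W)=0$. Since $\cO_X/J$ has finite support, $R^1\varphi_*\cO_X=0$. Its quotient $H^1(C,\cO_C)$ vanishes too, so $C\simeq\mathbb P^1$. Finally, the Leray spectral sequence gives $R^1g_*\cO_Y\simeq\varphi_*R^1f_*\cO_Y$.
\end{proof}

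\begin{thm}\label{mmp}
Every sequence of contractions as in Theorem \ref{contraction} starting from a pair $(X,\Delta)$ is finite. The last term $(X^*,\Delta^*)$ of a maximal sequence satisfies exactly one of \emph{(i)}, \emph{(ii)}, \emph{(iii)} in Theorem \ref{main}. Case \emph{(i)} occurs if and only if $K_X+\Delta$ is pseudo-effective.
\end{thm}

\begin{proof}
The curves contracted by $Y\to X_i$ are linearly independent in $H^2(Y,\R)$, so there are at most $b_2(Y)$ steps. By Theorem \ref{contraction} (3), the classes $K_{X_i}+\Delta_i$ are all pseudo-effective or none is. In the rest of the proof, Notation \ref{notation} refers to $(X^*,\Delta^*)$, and $L=K_{X^*}+\Delta^*$.
\setcounter{step}{0}
\begin{step}
Suppose that $L$ is non-negative on every curve. If $L$ is pseudo-effective, we are in case (i) by Lemma \ref{positivity} (1). If not, we are in case (iii) by Lemma \ref{curves}.
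\end{step}
\begin{step}
Suppose that $L\cdot C<0$ for some curve $C$. Any such curve has $C^2\geq0$ by maximality. So $f^*C$ is non-negative on every curve, and
\begin{equation}\label{negative}
K_Y\cdot f^*C\leq M\cdot f^*C<0.
\end{equation}
By Theorem \ref{class} (1), $Y$ is projective. Since $f^*C$ is nef, $L$ is not pseudo-effective. By Lemma \ref{projective}, every $X_i$ is projective, and $N^1(X^*)$ is the space of Weil $\R$-divisors modulo numerical equivalence. We identify it with $N_1(X^*)$.

Choose an $L$-negative extremal ray $R$ of $\NE(X^*)$. The map $f_*\colon\NE(Y)\to\NE(X^*)$ has the section $f^*$. The preimage of $R$ is a closed face, so some extremal ray of $\NE(Y)$ maps onto $R$. That ray is $M$-negative, and by Lemma \ref{rays} it is spanned by a curve. Thus we may assume that $C$ spans $R$.

If $C^2>0$, then $[C]$ is an interior point of $\NE(X^*)$, by \cite[Corollary 1.21]{KM} applied on $Y$. So $\rho(X^*)=1$, and (ii) holds with $\Gamma$ a point.

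If $C^2=0$, then \eqref{negative} and Riemann--Roch give $\kappa(Y,f^*C)=1$. By Theorem \ref{quoted} (2) and Lemma \ref{sa}, $C$ is semi-ample. It defines a fibration $g\colon X^*\to\Gamma$ onto a smooth curve whose fibers have class in $R$. As $R$ is extremal, every curve in a fiber spans $R$. Hence (ii) holds.
\end{step}
Case (ii) is the only one with an $L$-negative curve, and (i) is the only one with $L$ pseudo-effective. The theorem follows.
\end{proof}

\section{A Riemann--Roch estimate}\label{sec-rr}

The theorem of this section produces sections without using any fibration. Counting sections of adjoint bundles in this way goes back to the treatment of curves of canonical type in \cite{Mum}; see also \cite{Fjt,F1}. Here the count is made along the non-reduced divisor $\lfloor\Delta_Y\rfloor$, and it is used twice.

\begin{thm}\label{estimate}
Let $(X,\Delta)$ be a log surface with $\Delta$ rational, and put $W=\lfloor\Delta_Y\rfloor$. Assume that
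\begin{itemize}
\item[(a)] $M^2=0$ and $M\cdot C=0$ for every component $C$ of $\Delta_Y$, and
\item[(b)] $W\neq0$ and $H^1(Y,\cO_Y)\to H^1(W,\cO_W)$ is injective.
\end{itemize}
Then $\kappa(Y,M)\geq1$ or $\kappa(Y,-M)\geq0$.
\end{thm}

\begin{proof}
Assume that $\kappa(Y,-M)=-\infty$. Let $m$ and $\cL$ be as in Lemma \ref{restriction}, and put $N=f^*\cL$. Then $N|_W\simeq\cO_W$ and $H^0(-N)=0$.
\setcounter{step}{0}
\begin{step}
We prove that, for every such $m$,
\begin{equation}\label{gain}
h^0(K_Y+W+N)\geq h^0(K_Y+W)+1.
\end{equation}
By (a), $N^2=N\cdot W=N\cdot K_Y=0$. So the two bundles in \eqref{gain} have the same Euler characteristic. Both have $h^2=0$, since $H^0(-W-N)=H^0(-W)=0$. The ideal sequence of $W$ and (b) give
$$
h^1(K_Y+W)=h^1(-W)=h^0(\cO_W)-1.
$$
The same sequence twisted by $-N$ gives
$$
h^1(K_Y+W+N)=h^1(-N-W)\geq h^0(\cO_W).
$$
This proves \eqref{gain}.
\end{step}
\begin{step}
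By \eqref{gain}, the system $|K_Y+W+N|$ is not empty. Each member $D$ satisfies $D+\{\Delta_Y\}\sim_\Q(m+1)M$. Hence $\kappa(Y,M)\geq0$.

Suppose that $\kappa(Y,M)=0$. Then there is a unique effective $\Q$-divisor $G\sim_\Q M$. Take $m$ so divisible that $mG$ is integral and $N\simeq\cO_Y(mG)$. By uniqueness, the only member of $|K_Y+W+N|$ is
$$
D=(m+1)G-\{\Delta_Y\}.
$$
Now $K_Y+W\sim D-mG=G-\{\Delta_Y\}$. This divisor is integral and its coefficients are larger than $-1$, so it is effective. Thus $h^0(K_Y+W)\geq1$, and \eqref{gain} gives $h^0(K_Y+W+N)\geq2$. This contradicts the uniqueness of $D$.\qedhere
\end{step}
\end{proof}

\section{Log surfaces of class VII}\label{sec-vii}

This section proves the following theorem. We write $N\equiv0$ when the first Chern class of $N$ vanishes in real cohomology.

\begin{thm}\label{vii}
Let $(X,\Delta)$ be a log surface of class VII with $a(X)=0$ and $\Delta$ rational. If $(K_X+\Delta)^2\geq0$, then $X$ is an Inoue--Bombieri surface or $\kappa(X,-(K_X+\Delta))\geq0$.
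\end{thm}

Two lemmas show that condition (b) of Theorem \ref{estimate} can fail only when the smooth minimal model has $b_2=0$. The first is in the spirit of \cite[Section 2]{N1}.

\begin{lem}\label{injective}
Let $S$ be a smooth surface of class VII with $a(S)=0$, not necessarily minimal. If $D$ is an effective divisor with $H^1(D,\cO_D)\neq0$, then $H^1(S,\cO_S)\to H^1(D,\cO_D)$ is injective.
\end{lem}

\begin{proof}
Otherwise the map is zero, since $h^1(\cO_S)=1$. Then every element of $\Pic^0(S)=\exp H^1(S,\cO_S)$ is trivial on $D$.

The group $\Pic^0(S)$ is uncountable. On the other hand, $S$ has finitely many curves, so only countably many line bundles have a non-zero section. Choose $F\in\Pic^0(S)$ such that $-F$, $K_S+F$ and $K_S+D+F$ have no non-zero section. By Serre duality and $\chi(-F)=0$, we get $H^1(-F)=0$ and $H^2(-F-D)=0$. Therefore $H^1(D,\cO_D)\simeq H^1(D,(-F)|_D)=0$, a contradiction.
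\end{proof}

The second lemma is close to work of Nakamura \cite{N2} and Dloussky \cite{Dlo} on numerically anticanonical divisors. In particular, Dloussky shows that a minimal surface of class VII with $b_2>0$ and a numerically pluri-anticanonical divisor has a global spherical shell. We give a direct proof of what we need. A ramified covering is used for a similar purpose in \cite{DOT}.

\begin{lem}\label{cover}
Let $S$ be a minimal smooth surface of class VII with $a(S)=0$. Let $B$ be an effective $\Q$-divisor with $K_S+B\equiv0$ and $H^1(\cO_{\lfloor B\rfloor})=0$. Then $b_2(S)=0$.
\end{lem}

\begin{proof}
We contract $B$ and pass to a cyclic cover.
\setcounter{step}{0}
\begin{step}
Suppose that the components of $B$ satisfy a non-trivial relation in $H^2(S,\Q)$. Write it as $P_1\equiv P_2$, where $P_1\neq0$ and $P_2$ are effective and have no common component. Then $P_1^2=P_1\cdot P_2\geq0$, so $P_1\equiv0$ by Theorem \ref{class} (5). Subtract from $B$ the largest multiple of $P_1$ that leaves it effective. This keeps the hypotheses and lowers the number of components. So we may assume that the components of $B$ are linearly independent. Their intersection matrix is then negative definite.
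\end{step}
\begin{step}
Let $\mu\colon S\to Z$ contract $\Supp B$. By Lemma \ref{descent} (1), $Z$ has only rational singularities. Hence $H^1(Z,\cO_Z)=H^1(S,\cO_S)\simeq\mathbb C$.

For a divisible $m>0$ we have $m(K_S+B)=\exp\xi$ in $\Pic(S)$, with $\xi\in H^1(Z,\cO_Z)$. Put $F=\exp(\xi/m)\in\Pic(Z)$. Then $K_Z-F$ is a torsion element of $\Rf(Z)$, say of order $r$. It defines a cyclic cover $\nu\colon Z'\to Z$ with group $G=\mathbb Z/r$. The surface $Z'$ is normal and connected, $\nu$ is \'etale over the smooth locus of $Z$, and $K_{Z'}=\nu^*F$.

Let $\tau\colon T\to Z'$ be the minimal resolution, to which the action of $G$ lifts. As $K_{Z'}$ is Cartier,
$$
K_T+D=\tau^*\nu^*F\equiv0
$$
for an effective integral $\tau$-exceptional divisor $D$.

We have $a(T)=0$. If $T$ were K\"ahler, a $G$-invariant K\"ahler class would give a class of positive square on $T/G$, and hence on a resolution of $T/G$. That resolution is bimeromorphic to $S$, so this contradicts Theorem \ref{class} (5). Thus $T$ is of class VII by Theorem \ref{class} (3). Comparing dimensions, the inclusions
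\begin{equation}\label{h1}
H^1(Z,\cO_Z)\subset H^1(Z',\cO_{Z'})\subset H^1(T,\cO_T)
\end{equation}
are equalities.
\end{step}
\begin{step}
Suppose that $D\neq0$. Then $\chi(\cO_D)=-\frac12D\cdot(K_T+D)=0$, so $H^1(\cO_D)\neq0$. But $\tau(D)$ is finite, so \eqref{h1} shows that $H^1(\cO_T)\to H^1(\cO_D)$ is zero. This contradicts Lemma \ref{injective}.

Hence $D=0$ and $b_2(T)=-K_T^2=0$. In particular $T$ has no curve of negative square, and $T=Z'$.
\end{step}
\begin{step}
By \eqref{h1}, $G$ acts trivially on $H^1(T,\cO_T)$. It therefore acts trivially on the real subspace $H^1(T,\R)$, and on $H^3(T,\R)$ by Poincar\'e duality. So every $\sigma\in G$ has Lefschetz number $1-1+0-1+1=0$.

If $\sigma\neq1$, its fixed points are isolated. Each has index one, since $\sigma$ is holomorphic and of finite order. Hence $\sigma$ has no fixed point, and $Z=T/G$ is smooth. As $S$ is minimal, $\mu$ is an isomorphism. Thus $B=0$ and $b_2(S)=-K_S^2=0$.\qedhere
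\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{vii}]
By Theorem \ref{class} (5), $M\equiv0$. Put $W=\lfloor\Delta_Y\rfloor$. If $H^1(\cO_W)\neq0$, then Theorem \ref{estimate} applies by Lemma \ref{injective}. Since $\kappa(Y,M)\leq a(Y)=0$, it gives $\kappa(Y,-M)\geq0$.

So assume that $H^1(\cO_W)=0$. Let $\pi\colon Y\to S$ be a morphism onto a minimal smooth surface, and put $B=\pi_*\Delta_Y$. Then $M=\pi^*(K_S+B)$ and $K_S+B\equiv0$.

Since $-W\equiv K_Y+\{\Delta_Y\}$, Theorem \ref{quoted} (3) gives $R^1\pi_*\cO_Y(-W)=0$. Hence $\pi_*\cO_W=\cO_S/\pi_*\cO_Y(-W)$. This sheaf has support of dimension at most one and surjects onto $\cO_{\lfloor B\rfloor}$. Moreover $H^1(\pi_*\cO_W)\subset H^1(\cO_W)=0$. Therefore $H^1(\cO_{\lfloor B\rfloor})=0$, and Lemma \ref{cover} gives $b_2(S)=0$. Every curve on $S$ then has arithmetic genus one, so $\lfloor B\rfloor=0$. We now apply Theorem \ref{class} (6).

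If $S$ is a Hopf surface, let $p\colon S'\to S$ be the \'etale cover and $D'$ the anticanonical divisor given there. The coefficients of $p^*B$ are less than one, so
$$
-p^*(K_S+B)\sim_\Q D'-p^*B\geq0.
$$
Taking norms, we get $\kappa(Y,-M)\geq0$.

If $S$ is an Inoue--Bombieri surface, it has no curves. So $B=0$ and $K_Y+\Delta_Y=\pi^*K_S$. As $\Delta_Y$ is effective, $\pi$ is an isomorphism. Then $Y$ has no curves, and $X=Y=S$.
\end{proof}

\section{Abundance theorem}\label{sec-ab}

We can now prove abundance, in a form which also covers condition (B).

\begin{thm}\label{abundance}
Let $(X,\Delta)$ be a pair such that $K_X+\Delta$ is nef and $X$ is not an Inoue--Bombieri surface. Assume that $K_X+\Delta$ is $\R$-Cartier, or that $X$ satisfies condition \emph{(B)} of Theorem \ref{main}. Then $K_X+\Delta$ is semi-ample.
\end{thm}

In the two preparatory lemmas, the coefficients of $B$ may exceed one.

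\begin{lem}\label{elliptic}
Let $Y$ be a smooth surface with $a(Y)=1$, and let $B$ be an effective $\R$-divisor such that $K_Y+B$ is non-negative on every curve. Then $K_Y+B$ or $-(K_Y+B)$ is semi-ample. If $K_Y+B$ is pseudo-effective, then it is semi-ample.
\end{lem}

\begin{proof}
Let $h\colon Y\to\Gamma$ be the elliptic fibration. The canonical bundle formula \cite[Chapter V, Section 12]{BHPV} on the relatively minimal model gives $K_Y\sim_\Q h^*D_0+R$. Here $D_0$ is a $\Q$-divisor with $\kappa(\Gamma,D_0)=\kappa(Y)$, and $R$ is effective. The divisor $B+R$ is vertical and non-negative on every curve. By Zariski's lemma, $B+R=h^*D_1$ for an effective $\R$-divisor $D_1$. Thus $K_Y+B\sim_\R h^*(D_0+D_1)$.

If $\kappa(Y)\geq0$, then $D_0+D_1$ is $\R$-linearly equivalent to an effective divisor on a curve, so it is semi-ample. Otherwise $b_1(Y)=1$, so $\Gamma\simeq\mathbb P^1$ and $K_Y+B\sim_\R dF$ for a fiber $F$ and some $d\in\R$. If $K_Y+B$ is pseudo-effective, then $d\geq0$ by Lemma \ref{positivity} (3).
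\end{proof}

\begin{lem}\label{kahler}
Let $Y$ be a smooth K\"ahler surface with $\kappa(Y)\geq0$, and let $B$ be an effective $\Q$-divisor. If $N=K_Y+B$ is non-negative on every curve and $N^2=0$, then $N$ is semi-ample.
\end{lem}

\begin{proof}
We have $\kappa(Y,N)\in\{0,1\}$. By Theorem \ref{quoted} (2), we may assume that $\kappa(Y,N)=0$. Let $\pi\colon Y\to S$ be the minimal model and put $B_S=\pi_*B$. The class $N$ is $\Q$-linearly equivalent to an effective divisor containing all $\pi$-exceptional curves. As $N^2=0$, it has degree zero on them. So $N=\pi^*(K_S+B_S)$.

For a small rational $\varepsilon>0$, the divisor $\varepsilon B_S$ is a boundary, and
$$
K_S+\varepsilon B_S=(1-\varepsilon)K_S+\varepsilon(K_S+B_S)
$$
is non-negative on every curve. By Theorem \ref{quoted} (1) it is semi-ample. Its Iitaka dimension is zero, so $K_S+\varepsilon B_S\sim_\Q0$. Since $\kappa(S)\geq0$, this forces $B_S=0$ and $K_S\sim_\Q0$. Hence $N\sim_\Q0$.
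\end{proof}

\begin{proof}[Proof of Theorem \ref{abundance}]
By Lemma \ref{sa}, it suffices to show that $M$ is semi-ample. Lemma \ref{elliptic} settles the case $a(X)=1$.
\setcounter{step}{0}
\begin{step}[$a(X)=0$]
By Lemma \ref{positivity} (2) and Theorem \ref{class} (1), $M$ is orthogonal to $\Pic(Y)$. The same then holds for the classes $M^j$ of Lemma \ref{rational}. If $X$ is not of class VII, each $M^j$ is semi-ample by Theorem \ref{class} (3) and Lemma \ref{kahler}.

If $X$ is of class VII, then $K_X+\Delta$ is $\R$-Cartier by assumption. So Theorem \ref{vii} applies to each $(X,\Delta^j)$. It shows that $-M\sim_\R D$ for some $D\geq0$. By Lemma \ref{positivity} (3), $D=0$ and $M\sim_\R0$.
\end{step}
In the remaining steps $a(X)=2$. Then $Y$ is projective, and by Lemma \ref{rational} we may assume that $\Delta$ is rational and $K_X+\Delta$ is $\Q$-Cartier.
\begin{step}[$M^2>0$]
By the Hodge index theorem, the curves on $X$ orthogonal to $K_X+\Delta$ are finite in number and have negative definite intersection matrix. Let $\varphi\colon X\to Z$ contract them. By Theorem \ref{crepant}, $K_Z+\varphi_*\Delta$ is $\Q$-Cartier. It is ample by the Nakai--Moishezon criterion, and its pull-back to $Y$ is $M$.
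\end{step}
\begin{step}[$M^2=0$]
By Lemma \ref{kahler}, we may assume that $Y$ is birationally ruled. By Theorem \ref{quoted} (2), we may assume that $\kappa(Y,M)\leq0$. By Theorem \ref{quoted} (1), we may assume that $X$ has a non-rational singularity. Let us verify the conditions of Theorem \ref{estimate}.

If $M\cdot\Delta_Y>0$, then $M\cdot K_Y<0$, and Riemann--Roch gives $\kappa(Y,M)\geq1$. So $M\cdot\Delta_Y=0$. As $M$ is nef, (a) holds.

Let $W_0$ be the $f$-exceptional part of $W=\lfloor\Delta_Y\rfloor$. By Lemma \ref{descent} (1), $H^1(\cO_{W_0})\neq0$. In particular $W\neq0$, and (b) holds if $Y$ is rational.

Otherwise, let $h\colon Y\to\Gamma$ be the ruling over a curve of positive genus. We have $R^1h_*\cO_Y=0$. So $H^1(\cO_Y)=H^1(\cO_\Gamma)$, and $H^1(\cO_D)=0$ for every effective vertical divisor $D$. Hence some component $E$ of $W_0$ dominates $\Gamma$. By the trace map, $H^1(\cO_\Gamma)$ injects into $H^1(\cO_{\tilde E})$, where $\tilde E$ is the normalization of $E$. This injection factors through $H^1(\cO_W)$, so (b) holds again.

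Theorem \ref{estimate} now gives $\kappa(Y,-M)\geq0$. By Lemma \ref{positivity} (3), $M\sim_\Q0$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ab}]
One direction is Theorem \ref{abundance}. If $X$ is an Inoue--Bombieri surface, then $\Delta=0$ and $\kappa(X,K_X)=-\infty$, so $K_X+\Delta$ is not semi-ample.
\end{proof}

\section{Contraction theorem for admissible log surfaces}\label{sec-adm}

We single out a class of log surfaces which is preserved by the program.

\begin{defn}[Admissible log surfaces]\label{admissible}
A log surface $(X,\Delta)$ is \emph{strictly admissible} if one of the following holds at each non-rational singular point $P$.
\begin{itemize}
\item[(a)] Every Weil divisor on $X$ is $\Q$-Cartier at $P$.
\item[(b)] $P\notin\Supp\Delta$ and $K_X$ is Cartier at $P$.
\end{itemize}
It is \emph{admissible} if there are a strictly admissible log surface $(X',\Delta')$ and a bimeromorphic morphism $h\colon X'\to X$ with $h_*\Delta'=\Delta$ and $K_{X'}+\Delta'=h^*(K_X+\Delta)$.
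\end{defn}

Both $\Q$-factorial log surfaces and Gorenstein surfaces with $\Delta=0$ are strictly admissible. Log canonical surfaces are admissible, with $h$ the minimal resolution. The passage to $X'$ is modelled on the generalized MR log canonical surfaces of \cite{F3}.

\begin{thm}\label{adm-contraction}
In Theorem \ref{contraction}, let $(X,\Delta)$ be an admissible log surface. Then $C$ is $\Q$-Cartier, $\varphi$ is projective, and $(Z,\Delta_Z)$ is an admissible log surface.
\end{thm}

\begin{proof}
Once $C$ is $\Q$-Cartier, $-C$ is $\varphi$-ample and $\varphi$ is projective.
\setcounter{step}{0}
\begin{step}
Let $(X,\Delta)$ be strictly admissible. We show that $C$ is $\Q$-Cartier and that $(Z,\Delta_Z)$ is a strictly admissible log surface.

We first argue as in \cite[Section 9]{F2}. Suppose that $C$ passes through a non-rational point $P$ of type (b). Over $P$, the divisor $\Delta_Y$ is integral, and it is non-zero by Lemma \ref{descent} (1). Every curve $E$ over $P$ has $\Delta_Y\cdot E=-K_Y\cdot E\leq0$. By connectedness, every such $E$ has coefficient at least one in $\Delta_Y$. The strict transform $C_Y$ of $C$ has negative square and is not a component of $\Delta_Y$. So $K_Y\cdot C_Y\geq-1$ and $\Delta_Y\cdot C_Y\geq1$. This contradicts $M\cdot C_Y<0$.

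Hence every Weil divisor on $X$ is $\Q$-Cartier near $C$. In particular, $C$ is $\Q$-Cartier. If $D$ is a Weil divisor on $Z$, then Theorem \ref{contraction} (2), applied to a multiple of $\varphi^*D$, shows that $D$ is $\Q$-Cartier at $\varphi(C)$.

The class $K_X+\Delta-aC$ is $\R$-Cartier of degree zero on $C$. So it is a real combination of line bundles of degree zero on $C$. These descend to $Z$, and therefore $K_Z+\Delta_Z$ is $\R$-Cartier.
\end{step}
\begin{step}
In general, take $h\colon(X',\Delta')\to(X,\Delta)$ as in Definition \ref{admissible}. Then
$$
K_{X'}+\Delta'=(\varphi\circ h)^*(K_Z+\Delta_Z)+ah^*C.
$$
Starting from $X'$, contract one at a time the curves that are exceptional over $Z$ and negative for the log canonical class. By Step 1, we reach a strictly admissible log surface $(X'',\Delta'')$ with a morphism $h''\colon X''\to Z$, such that $K_{X''}+\Delta''$ is non-negative on the $h''$-exceptional curves.

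Pushing the formula forward, we get $K_{X''}+\Delta''=h''^*(K_Z+\Delta_Z)+G$ with $G$ effective and exceptional. Then $G^2\geq0$, so $G=0$. By Theorem \ref{crepant}, $K_Z+\Delta_Z$ is $\R$-Cartier, and thus $(Z,\Delta_Z)$ is admissible. Finally, $aC=K_X+\Delta-\varphi^*(K_Z+\Delta_Z)$ is $\R$-Cartier, so $C$ is $\Q$-Cartier.\qedhere
\end{step}
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{main-cor}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{contraction} and \ref{mmp} give the sequence, the three cases, and the characterization of case (i). A semi-ample class is $\R$-Cartier, so the criterion for semi-ampleness follows from Theorem \ref{main-ab}.

Under (A), every $(X_i,\Delta_i)$ is a log surface by Theorem \ref{adm-contraction}. Under (B), case (ii) cannot occur. In case (i), $K_{X^*}+\Delta^*$ is then semi-ample by Theorem \ref{abundance}. In case (iii) we must have $a(X)=1$, and $-(K_{X^*}+\Delta^*)$ is semi-ample by Lemmas \ref{elliptic} and \ref{sa}.
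\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
By Theorem \ref{adm-contraction}, each $(X_i,\Delta_i)$ is a log surface, $C_i$ is $\Q$-Cartier, and $\varphi_i$ is projective. The list of final models now follows from Theorem \ref{main}. By Theorem \ref{contraction} (3), discrepancies do not decrease, so log canonicity is preserved. Rational singularities are treated in Theorem \ref{contraction} (1).

Let $D$ be a Weil divisor on $X_i$. It differs from $\varphi_i^*\varphi_{i*}D$ by a rational multiple of $C_i$. By Theorem \ref{contraction} (2), $D$ is therefore $\Q$-Cartier if and only if $\varphi_{i*}D$ is. This settles $\Q$-factoriality.

If $X_{i+1}$ is projective, then so is $X_i$, because $\varphi_i$ is projective. Conversely, let $A$ be an ample line bundle on $X_i$, and choose $b\in\Q_{>0}$ with $(A+bC_i)\cdot C_i=0$. By Theorem \ref{contraction} (2), a multiple of $A+bC_i$ descends to a line bundle on $X_{i+1}$. This bundle has positive square and positive degree on every curve, so it is ample.
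\end{proof}

\section{Appendix:~Examples in class VII}\label{sec-ex}

The examples below show that the exceptions in our theorems do occur.

\begin{ex}\label{ex1}
Let $S$ be a minimal smooth surface of class VII, and let $C$ be a curve on it. If $C^2<0$, then $K_S\cdot C\geq0$ by minimality. Otherwise $C\equiv0$ and $K_S\cdot C=0$. So $(S,0)$ is its own final model. It is neither a good minimal model nor a Mori fiber space.

If $S$ is an Inoue--Bombieri surface, then $K_S$ is nef. Indeed, its Bott--Chern class contains a positive multiple of $\sqrt{-1}\,dw\wedge d\bar w/(\operatorname{Im}w)^2$, where $w$ is the coordinate on $\mathbb H$ (see \cite{TW}). For every other $S$, Theorem \ref{main-ab} shows that $K_S$ is not nef, so we are in case (iii).
\end{ex}

The next construction adapts to a Hopf surface the idea of Sakai's example on an elliptic ruled surface (\cite[Example 4.5]{S3}; see \cite{Mo2}).

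\begin{ex}\label{ex2}
Choose $\alpha,\beta\in\mathbb C$ with $0<|\alpha|=|\beta|<1$ such that $\alpha/\beta$ is not a root of unity. Let $S$ be the quotient of $\mathbb C^2\setminus\{0\}$ by $(x,y)\mapsto(\alpha x,\beta y)$. Since $\alpha$ and $\beta$ are multiplicatively independent, $a(S)=0$ (see \cite[Chapter V, Section 18]{BHPV}).

The elliptic curves $E_1=\{y=0\}$ and $E_2=\{x=0\}$ are disjoint, and $K_S\sim-E_1-E_2$. The function $\log|y/x|$ descends to $S$, so the Bott--Chern class of $E_1-E_2$ is zero. The normal bundle $\mathfrak n$ of $E_1=\mathbb C^*/\langle\alpha\rangle$ has degree zero. It is not torsion, because no positive power of $\beta$ lies in $\langle\alpha\rangle$.

Take $p,q\in E_1$ with $q-p\sim3\mathfrak n$; these points are distinct. Let $\pi\colon Y\to S$ be their blow-up, with exceptional curves $C_p$ and $C_q$. The strict transform $E$ of $E_1$ has $E^2=-2$. Let $f\colon Y\to X$ contract $E$ to a simple elliptic point. We keep the names of the other curves and put
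$$
\Delta=C_p+\tfrac12C_q+\tfrac12E_2 .
$$
Then $\Delta_Y=\frac74E+C_p+\frac12C_q+\frac12E_2$ and $K_Y\sim-E-E_2$. Since $f^*C_p=C_p+\frac12E$, we obtain
\begin{equation}\label{example}
M\sim_\Q\tfrac34E+C_p+\tfrac12C_q-\tfrac12E_2=\tfrac12\pi^*(E_1-E_2)+\tfrac12f^*C_p .
\end{equation}
The restriction of $4M$ to $E$ is
$$
3(\mathfrak n-p-q)+4p+2q=3\mathfrak n+p-q\sim0 .
$$
By Lemma \ref{descent} (2) with $B=E$, the class $4(K_X+\Delta)$ is Cartier. So $(X,\Delta)$ is a log surface.

The last expression in \eqref{example} shows that $K_X+\Delta$ is pseudo-effective. The middle one has a negative coefficient. As $Y$ has no non-constant meromorphic function, $\kappa(X,K_X+\Delta)=-\infty$.

On $X$ we have $C_p^2=-\frac12$ and $(K_X+\Delta)\cdot C_p=-\frac14$. Contracting $C_p$ gives a pair $(X^*,\Delta^*)$ whose log canonical class pulls back to $\frac12\pi^*(E_1-E_2)$. This class is nef and is not semi-ample. By Theorem \ref{main-ab}, $K_{X^*}+\Delta^*$ is not $\R$-Cartier. Thus, in class VII, the $\R$-Cartier condition can be lost during the program, and abundance fails without it.
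\end{ex}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Br]{Bre} L.~Brenton, On singular complex surfaces with vanishing geometric genus, and pararational singularities, Compositio Math. \textbf{43} (1981), 297--315.

\bibitem[De]{Dem} J.-P.~Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dl]{Dlo} G.~Dloussky, On surfaces of class $\mathrm{VII}_0^+$ with numerically anticanonical divisor, Amer. J. Math. \textbf{128} (2006), 639--670.

\bibitem[DOT]{DOT} G.~Dloussky, K.~Oeljeklaus, M.~Toma, Class $\mathrm{VII}_0$ surfaces with $b_2$ curves, Tohoku Math. J. \textbf{55} (2003), 283--309.

\bibitem[EM]{EM} M.~Enokizono, N.~Moriyama, Abundance theorem for log surfaces, arXiv:2609.12478.

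\bibitem[F1]{F1} O.~Fujino, Minimal model theory for log surfaces, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem[F2]{F2} O.~Fujino, Minimal model theory for log surfaces in Fujiki's class $\mathcal C$, Nagoya Math. J. \textbf{244} (2021), 256--282; arXiv:1908.00170.

\bibitem[F3]{F3} O.~Fujino, On minimal model theory for algebraic log surfaces, Taiwanese J. Math. \textbf{25} (2021), 477--489.

\bibitem[FMS]{FMS} O.~Fujino, N.~Moriyama, H.~Sato, Non-projective complete log canonical surfaces, arXiv:2606.05881.

\bibitem[Ft]{Fjt} T.~Fujita, Fractionally logarithmic canonical rings of algebraic surfaces, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984), 685--696.

\bibitem[I]{Ino} M.~Inoue, On surfaces of class $\mathrm{VII}_0$, Invent. Math. \textbf{24} (1974), 269--310.

\bibitem[Kd]{Kod} K.~Kodaira, On the structure of compact complex analytic surfaces, II, Amer. J. Math. \textbf{88} (1966), 682--721.

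\bibitem[Kl]{Kol} J.~Koll\'ar, Projectivity of complete moduli, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LYZ]{LYZ} J.~Li, S.-T.~Yau, F.~Zheng, On projectively flat Hermitian manifolds, Comm. Anal. Geom. \textbf{2} (1994), 103--109.

\bibitem[Mo1]{Mo1} N.~Moriyama, Remarks on the minimal model theory for log surfaces in the analytic setting, arXiv:2505.18055.

\bibitem[Mo2]{Mo2} N.~Moriyama, A note on $\Q$-Gorenstein surfaces, arXiv:2602.00732.

\bibitem[Mu]{Mum} D.~Mumford, Enriques' classification of surfaces in char $p$, I, in \emph{Global Analysis}, Univ. Tokyo Press, 1969, 325--339.

\bibitem[N1]{N1} I.~Nakamura, On surfaces of class $\mathrm{VII}_0$ with curves, Invent. Math. \textbf{78} (1984), 393--443.

\bibitem[N2]{N2} I.~Nakamura, On surfaces of class $\mathrm{VII}_0$ with curves, II, Tohoku Math. J. \textbf{42} (1990), 475--516.

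\bibitem[O]{Ope} OpenAI, Global spherical shells on minimal surfaces of class VII, preprint, 2026.

\bibitem[P]{Pau} M.~P\u aun, Sur l'effectivit\'e num\'erique des images inverses de fibr\'es en droites, Math. Ann. \textbf{310} (1998), 411--421.

\bibitem[S1]{S1} F.~Sakai, Weil divisors on normal surfaces, Duke Math. J. \textbf{51} (1984), 877--887.

\bibitem[S2]{S2} F.~Sakai, The structure of normal surfaces, Duke Math. J. \textbf{52} (1985), 627--648.

\bibitem[S3]{S3} F.~Sakai, Classification of normal surfaces, in \emph{Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 451--465.

\bibitem[Sc]{Sch} S.~Schr\"oer, On contractible curves on normal surfaces, J. Reine Angew. Math. \textbf{524} (2000), 1--15.

\bibitem[T]{Tel} A.~Teleman, Projectively flat surfaces and Bogomolov's theorem on class $\mathrm{VII}_0$ surfaces, Internat. J. Math. \textbf{5} (1994), 253--264.

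\bibitem[TW]{TW} V.~Tosatti, B.~Weinkove, The Chern--Ricci flow on complex surfaces, Compos. Math. \textbf{149} (2013), 2101--2138.

\end{thebibliography}

\end{document}
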